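\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem1}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Fact}[Proposition]{Fact}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Question}[Proposition]{Question}

\newcommand{\Mon}{\mathfrak C}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\wor}{\perp^{w}}
\newcommand{\nwor}{\not\perp^{w}}
\newcommand{\tri}{\triangleleft}
\newcommand{\trieq}{\trianglelefteq}

\title{Borel complexity of weakly quasi-o-minimal theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Rast--Sahota classification of the isomorphism relations of o-minimal theories to all quasi-o-minimal theories, and to the weakly quasi-o-minimal theories that are binary, rosy, or of finite convexity rank.
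\end{abstract}

\maketitle

\section{Introduction and preliminaries}

For a complete countable theory $T$, let $\cong_T$ be the isomorphism relation on its models with universe $\omega$. Friedman and Stanley \cite{FS} proposed to compare these relations by Borel reducibility, which can tell apart theories that all have $2^{\aleph_0}$ countable models. Three levels matter here. A relation is \emph{smooth} if it reduces to equality of reals. Strictly above that lies $=^+$, equality of countable sets of reals. At the top, $T$ is \emph{Borel complete} if every $\cong_{T'}$ reduces to $\cong_T$. Other behaviour is possible: $\cong_T$ may be neither Borel nor Borel complete \cite{URL}.

Rast and Sahota \cite{RS}, building on Mayer \cite{Mayer}, proved that only these three levels occur for o-minimal theories. Rast \cite{Rast}, building on Rubin \cite{Rubin}, obtained the same list for colored linear orders, and pointed out how closely the two results match. Both classes consist of weakly quasi-o-minimal theories, which raises the problem of how far the trichotomy extends in that setting. The work done there concerns theories with few models. Moconja and Tanovi\'c computed the number of countable models of binary such theories in \cite{MT}. In \cite{MTII} they proved Martin's conjecture for those that are binary, quasi-o-minimal, rosy, or of finite convexity rank. As far as we know, the Borel complexity was open in each of these four classes. We determine it in all four. The dividing line is the following condition.
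\begin{enumerate}
\item[(FI)] Every complete $1$-type over a finite set that forks over $\emptyset$ is isolated.
\end{enumerate}

\begin{Theorem1}\label{Thm_main}
Let $T$ be a countable, weakly quasi-o-minimal theory which is binary, quasi-o-minimal, rosy, or of finite convexity rank.
\begin{enumerate}[(1)]
\item If (FI) fails, then $T$ is Borel complete.
\item If (FI) holds and $T$ is not small, then $\cong_T$ is Borel bireducible with $=^+$.
\item If (FI) holds and $T$ is small, then $\cong_T$ is smooth.
\end{enumerate}
\end{Theorem1}

O-minimal theories are quasi-o-minimal, and colored orders are binary \cite[Section 9]{MT}, so the trichotomies of \cite{RS} and \cite{Rast} are special cases. We do not settle the case of arbitrary weakly o-minimal theories. There (FI) is no longer the dividing line; see Section \ref{Section_end}.

The difficulty lies in the Borel completeness. The proof in \cite{RS} uses prime models over arbitrary sets, and the one in \cite{Rast} uses ordered sums. We have neither, and we cannot assume that $T$ is small. We work instead with \emph{separated} types: trivial types in which the cuts next to a forking class are not definable (Definition \ref{Def_separated}). The next result holds for all weakly quasi-o-minimal theories.

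\begin{Theorem1}\label{Thm_separated}
If a countable, weakly quasi-o-minimal theory has a separated type over a finite set, then it is Borel complete.
\end{Theorem1}

Separated types exist whenever some definable convex quotient of a subset of the home sort contains an infinite discrete interval (Proposition \ref{Prop_discrete}). For such orders, this answers the weakly quasi-o-minimal case of \cite[Question 1]{Tan}. In the absence of discrete orders, we find separated types by the central idea of \cite{MTII}. A definable family of semiintervals on a type is either cut out by an equivalence relation or keeps growing under iteration, and condition (R) of that paper limits the supply of equivalence relations. From any failure of binarity we build semiintervals, on a definable type, that no equivalence relation can absorb. This gives the following theorem.

\begin{Theorem1}\label{Thm_nonbinary}
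Let $T$ be a countable, weakly quasi-o-minimal theory which is quasi-o-minimal, rosy, or of finite convexity rank. If $T$ is not binary, then (FI) fails and $T$ is Borel complete.
\end{Theorem1}

Section \ref{Section_limit} introduces separated types. Theorem \ref{Thm_separated} is proved in Section \ref{Section_BC}, and Theorem \ref{Thm_nonbinary} in Section \ref{Section_existence}. Section \ref{Section_binary} treats binary theories and completes the proof of Theorem \ref{Thm_main}. Section \ref{Section_end} lists what remains open.

\subsection{Preliminaries}

From now on $T$ is complete, countable and one-sorted, with monster model $\Mon$, and $<$ is a $0$-definable linear order on $\Mon$. ``Definable'' allows parameters. We assume that $T$ is \emph{weakly quasi-o-minimal}: every definable subset of $\Mon$ is a Boolean combination of convex sets and $0$-definable sets. It is \emph{quasi-o-minimal} if intervals suffice in place of convex sets. It is \emph{binary} if the type of a tuple is always determined by the types of its pairs. Rosiness \cite{EO} and convexity rank \cite{Kul} enter only through Fact \ref{Fact_R}. Note that a complete type is isolated exactly when its locus is definable.

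Compactness gives the following uniform version of the definition.

\begin{Fact}\label{Fact_pieces}
For every formula $\phi(x,\bar y)$ there are $N\in\omega$ and a partition of $\Mon$ into finitely many $0$-definable sets, the \emph{pieces} for $\phi$, such that each set $\phi(\Mon,\bar b)$ has at most $N$ convex components within each piece. In particular, these components are $\bar b$-definable, and $T$ is NIP.
\end{Fact}

Let $p\in S_1(A)$ be nonalgebraic. Its \emph{globalizations} $p_l$ and $p_r$ consist of the formulae over $\Mon$ that hold on a nonempty initial, respectively final, part of $p(\Mon)$. Let $\mathcal E_p$ be the set of relatively $A$-definable equivalence relations on $p(\Mon)$. A member of $\mathcal E_p$ is \emph{proper} if it has more than one class.

\begin{Fact}[{\cite[Lemma 3.6, Proposition 3.10, Corollary 5.2, Theorem 1(i)]{MTwom}}]\label{Fact_basic}\
\begin{enumerate}[(a)]
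\item The locus of every complete extension of $p$ is convex in $p(\Mon)$.
\item The types $p_l$ and $p_r$ are complete and $A$-invariant. The nonforking extensions of $p$ over $B\supseteq A$ are $p_l|B$ and $p_r|B$. The forking ones are those whose locus is bounded on both sides in $p(\Mon)$.
\item The members of $\mathcal E_p$ have convex classes and form a chain.
\item Let $f$ be a non-constant, relatively $A$-definable map from $p(\Mon)$ to an $A$-definable linear order in $\Mon^{eq}$, with kernel $E$. Then $f$ is monotone on the classes of some $E'\in\mathcal E_p$ with $E\subsetneq E'$.
\end{enumerate}
\end{Fact}

For (d), take for $E'$ the least relation strictly above $E$ among the full relation and those given by the weak monotonicity theorem. All classes of a relation in $\mathcal E_p$ are conjugate over $A$. So if $E\subsetneq E'$, then no $E$-class is first or last in its $E'$-class.

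\begin{Fact}[{\cite[Theorems 5, 6.9 and 6.11]{MTwom}}]\label{Fact_order}
Weak non-orthogonality, $\nwor$, is an equivalence relation on the nonalgebraic types in $S_1(A)$. Let $\nu$ be one of its classes and let $\nu(\Mon)$ be the union of the loci of its members. After reversing the order on some of these loci, the following holds. For $a,b\in\nu(\Mon)$, write $a\tri b$ if $b\models\tp(b/A)_r|Aa$.
\begin{enumerate}[(a)]
\item $a\tri b$ if and only if $a\models\tp(a/A)_l|Ab$.
\item The relation $\tri$ is a strict partial order. Incomparability is an equivalence relation $\sim$, and $a\sim b$ holds if and only if $a$ forks with $b$ over $A$.
\item If $a\tri b$ and $p\in\nu$, then $c_1\tri a\tri c_2\tri b\tri c_3$ for some $c_1,c_2,c_3\models p$.
\end{enumerate}
\end{Fact}

We write $a\trieq b$ for ``$a\tri b$ or $a\sim b$''. On the locus of a single type $p$, ordered by $<$, we write $\tri_p$ and $\sim_p$, and call the $\sim_p$-classes \emph{$p$-classes}. They are convex, and every proper $E\in\mathcal E_p$ refines $\sim_p$.

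The type $p$ is \emph{simple} if $\sim_p$ is relatively definable. It is \emph{trivial} if, for each $n$, all $\tri_p$-increasing $n$-tuples have the same type over $A$. A complete extension $q$ of $p$ is \emph{large} if $a\tri_pb$ for some $a,b\models q$.

\begin{Fact}[{\cite[Lemma 5.5]{MTII}}]\label{Fact_large}
Let $q$ be a large extension of a trivial type $p$. Then $q$ is trivial, $q(\Mon)$ is a union of $p$-classes, and $\tri_q$ is the restriction of $\tri_p$.
\end{Fact}

\section{Limit types and separated types}\label{Section_limit}

Call a global type a \emph{limit type} if it is finitely satisfiable in some small set. In this section we play limit types against definable ones. Every statement has a mirror image, with left and right exchanged, which we also use.

\begin{Lemma}\label{Lemma_dichotomy}
Let $p\in S_1(A)$ be nonalgebraic.
\begin{enumerate}[(a)]
\item If $p(\Mon)$ is coinitial in $\theta(\Mon)$ for some $\theta\in p$, then $p_l$ is definable over $A$.
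\item Otherwise, $p_l$ is a limit type.
\item Every consistent formula $\phi(x)$ over $A$ belongs to a global type that is definable over $A$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Given $\phi(x,\bar y)$, let $P$ be the piece that contains $p(\Mon)$. Then $\phi(x,\bar b)\in p_l$ if and only if $\phi(x,\bar b)$ holds on a nonempty initial part of $\theta(\Mon)\cap P$.

(b) For each $\theta\in p$ choose $c_\theta\in\theta(\Mon)$ with $c_\theta<p(\Mon)$. Let $\phi(x)\in p_l$, let $P\supseteq p(\Mon)$ be a piece, and let $W$ be the component of $\phi$ in $P$ that contains an initial part of $p(\Mon)$. The definable set $\{x\in P\mid x<W\}$ misses $p(\Mon)$. By compactness it misses $\theta(\Mon)$ for some $\theta\in p$ with $\theta(\Mon)\subseteq P$. Then $c_\theta\in W$.

(c) If $\phi(\Mon)$ has a minimum $d$, take the type $x=d$. Otherwise, by compactness, some completion of $\phi$ over $A$ has a locus coinitial in $\phi(\Mon)$, and (a) applies.
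\end{proof}

Part (c) is a case of the density of definable types studied in \cite{SS}. The next lemma rests on the standard fact that definable and finitely satisfiable types commute; see \cite[Chapter 2]{Simon}.

\begin{Lemma}\label{Lemma_commute}
Let $\mathfrak r(\bar y)$ be a global type definable over $B$, let $\bar c\models\mathfrak r|B$, and let $q\in S_1(B)$ be nonalgebraic.
\begin{enumerate}[(a)]
\item If $q_l$ is a limit type and $b\models q_l|B\bar c$, then $\bar c\models\mathfrak r|Bb$.
\item If $q_l$ and $q_r$ are both limit types, then $q$ has a unique extension over $B\bar c$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $q_l$ be finitely satisfiable in the small set $C$. Since $q_l$ is $B$-invariant, we may move $C$ over $B$ and assume that $\bar c\models\mathfrak r|BC$. For $\phi(x,\bar y)$ over $B$, let $d\phi(x)$ be its $\mathfrak r$-definition. The formula $\phi(x,\bar c)\leftrightarrow d\phi(x)$ holds on $C$, so it belongs to $q_l$. This proves (a). In (b) it belongs to $q_r$ as well, so $q_l|B\bar c=q_r|B\bar c$, and convexity gives uniqueness.
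\end{proof}

\begin{Definition}\label{Def_separated}
For nonalgebraic $p\in S_1(A)$ and $a\models p$, put
\[a^+=(p_r|Aa)_l\qquad\text{and}\qquad a^-=(p_l|Aa)_r.\]
These are the global types immediately to the right and to the left of the $p$-class of $a$. The type $p$ is \emph{separated} if it is trivial and both $a^+$ and $a^-$ are limit types.
\end{Definition}

Part (b) below is a variant of \cite[Proposition 5.15]{MTII} in which convexity of the type is not needed.

\begin{Lemma}\label{Lemma_nonsimple}\
\begin{enumerate}[(a)]
\item If $p$ is not simple and $a\models p$, then $a^+$ and $a^-$ are limit types.
\item Let $B$ be finite, let $\gamma\in S_1(B)$ be nonalgebraic, and suppose that $\mathfrak g=\gamma_l$ is definable. If $\mathfrak g|B'$ is not simple for any finite $B'\supseteq B$, then there is a separated type over a finite set.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) If $a^+$ is not a limit type, then by Lemma \ref{Lemma_dichotomy} the set $\{x\models p\mid a\tri_px\}$ is coinitial in some $Aa$-definable superset $\theta(\Mon,a)$. Then $(\exists z\leqslant x)\,\theta(z,y)$ relatively defines $y\tri_px$, so $p$ is simple. The case of $a^-$ is symmetric.

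(b) Let $c\models\gamma$, $A=Bc$ and $p=\mathfrak g|A$. Then $p_l=\mathfrak g$. Also, $p_r$ is the type $c^-$ computed in $\gamma$, which is a limit type by (a). By (a) again, $a^+$ and $a^-$ are limit types for $a\models p$.

It remains to show that $p$ is trivial. We prove by induction that every $\tri_p$-decreasing sequence $(a_1,\dots,a_n)$ is Morley in $\mathfrak g$ over $A$. This is clear for $n\leqslant2$. Let $n>2$. By induction $(a_2,\dots,a_n)$ is Morley, so $(a_3,\dots,a_n)$ realizes an $A$-definable type over $Aa_2$. The globalizations of $p_r|Aa_2$ are the limit types $a_2^+$ and $p_r$. By Lemma \ref{Lemma_commute}(b), $a_1\models p_r|Aa_2\dots a_n$. By the mirror image of Lemma \ref{Lemma_commute}(a), $(a_2,\dots,a_n)$ is Morley in $\mathfrak g$ over $Aa_1$, as needed.
\end{proof}

The last lemma of this section is proved for nonforking extensions in \cite[Theorem 5.10(c)]{MTI}.

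\begin{Lemma}\label{Lemma_transfer}
Let $p,q\in S_1(B)$ be trivial with $p\wor q$, and let $p',q'\in S_1(B')$ be large extensions of them. Then $p'\wor q'$.
\end{Lemma}
\begin{proof}
For $y\models q$, the type $p$ has a unique extension over $By$, and it is large. By Fact \ref{Fact_large}, all $\tri_p$-increasing tuples $\bar x$ of a given length have the same type over $By$. Hence $q$ has a unique extension over $B\bar x$. By Fact \ref{Fact_large} again, $\tp(\bar x\bar y/B)$ is the same for all $\tri_p$-increasing $\bar x$ and $\tri_q$-increasing $\bar y$ of given lengths.

Suppose that $p'\nwor q'$. Using Fact \ref{Fact_order} over $B'$, choose $x_n\models p'$ and $y_n\models q'$ with
\[x_0\tri y_0\tri y_1\tri x_1\tri x_2\tri y_2\tri y_3\tri x_3\tri\cdots.\]
The sequence $(x_n)$ is $\tri_p$-monotone and $(y_n)$ is $\tri_q$-monotone. So $(x_ny_n\mid n\in\omega)$ is $B$-indiscernible. But $\tp(x_ny_n/B')$ alternates between two distinct types, which contradicts NIP.
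\end{proof}

\section{Separated types and Borel completeness}\label{Section_BC}

In this section we prove Theorem \ref{Thm_separated}. Fix a separated type $p\in S_1(A)$, with $A$ a finite tuple, and write $\tri$ for $\tri_p$. We will build, for each linear order $I$, a model in which the $p$-classes are ordered like $I$. Since isomorphisms need not fix $A$, we must also control the conjugates of $p$.

Let $\bar a$ be a finite $\tri$-increasing tuple. Removing the classes of its entries splits $p(\Mon)$ into convex sets, which we call the \emph{gaps} of $\bar a$. By triviality, each gap is the locus of a complete type over $A\bar a$.

\begin{Remark}\label{Remark_gap}
Let $a_0\tri a_1$, and let $p^*\in S_1(Aa_0a_1)$ be the type of the middle gap. It is separated by Fact \ref{Fact_large}, and its globalizations are the limit types $a_0^+$ and $a_1^-$. Its locus is bounded, so it forks over $\emptyset$.

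The type $p^*$ is not isolated. Otherwise, by Lemma \ref{Lemma_dichotomy}(c), it would extend to a type definable over $Aa_0a_1$. By Lemma \ref{Lemma_commute}(b) it would then have a unique extension over one of its own realizations, which is absurd. Hence (FI) fails.
\end{Remark}

Replacing $p$ by $p^*$, we assume that $p_l$ and $p_r$ are limit types. Then both globalizations of the type of any gap are limit types.

\begin{Definition}\
\begin{enumerate}[(a)]
\item A set $B\supseteq A\bar a$ is \emph{flat over $\bar a$} if every gap of $\bar a$ is the locus of a complete type over $B$.
\item Let $(A',b)\equiv(A,a)$, where $a\models p$, and let $p'\in S_1(A')$ be the corresponding conjugate of $p$. The pair $(A',b)$ is \emph{free} if $\tp(b/AA')$ is a large extension of $p'$ that is weakly orthogonal to every large extension of $p$ over $AA'$.
\end{enumerate}
\end{Definition}

Freeness depends only on $\tp(A'b/A)$. For such pairs, $b^+$ is always computed in $p'$.

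\begin{Lemma}\label{Lemma_flat}
Let $B$ be flat over $\bar a$ and let $c\models\mathfrak r|B$. Suppose that either $\mathfrak r$ is definable over $B$, or $\mathfrak r=b^+$ for a free pair $(A',b)$ in $B$. Then $Bc$ is flat over $\bar a$.
\end{Lemma}
\begin{proof}
The first case is Lemma \ref{Lemma_commute}(b). In the second, let $g\in S_1(B)$ be the type of a gap and put $q=\tp(b/AA')$. By Fact \ref{Fact_large}, the types $g|AA'$ and $q$ are trivial, and $g$ and $b^+|B$ are large extensions of them. By freeness and Lemma \ref{Lemma_transfer}, $g\wor b^+|B$.
\end{proof}

\begin{Proposition}\label{Prop_models}
To each countable linear order $I$ one can assign a countable model $M_I\supseteq A$, containing a $\tri$-increasing sequence $(a_i\mid i\in I)$, so that the following hold.
\begin{enumerate}[(i)]
\item The assignment is Borel, and $I\cong J$ implies $M_I\cong M_J$.
\item Every finite subset of $M_I$ lies in a set that is flat over $(a_i\mid i\in s)$ for some finite $s\subseteq I$.
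\item If $(A',b)$ is a free pair in $M_I$, then the class of $b$ has no immediate successor among the $p'$-classes that meet $M_I$.
\end{enumerate}
\end{Proposition}
\begin{proof}
By an \emph{operation} we mean a map $o$ which assigns to each tuple $\bar b$ of a fixed length a global $1$-type $o(\bar b)$, and which commutes with $\Aut(\Mon/A)$. In particular, $o(\bar b)$ is $A\bar b$-invariant.

For each formula $\phi(x,\bar y)$, choose an operation $o_\phi$ such that $o_\phi(\bar b)$ is definable over $\bar b$ and contains $\phi(x,\bar b)$ whenever this formula is consistent. To do so, apply Lemma \ref{Lemma_dichotomy}(c) to one tuple of each type and transport the result by automorphisms. Define one more operation by letting $o_*(A',b)$ be $b^+$ if $(A',b)$ is free, and the type $x=b$ otherwise. Fix an enumeration of these operations.

We now define a linearly ordered set of \emph{terms}. The terms of level $0$ are symbols for the entries of $A$, followed by the elements of $I$. The terms of level $n+1$ are the triples $(n+1,o,\bar t)$, where $o$ is one of our operations and $\bar t$ is a tuple of terms of level at most $n$, of the right length. Terms of positive level are ordered first by level, then by $o$, and then lexicographically by $\bar t$.

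Let $Z$ be a finite set of terms that contains the symbols for $A$ and is closed under subterms. We give values to its members in increasing order. The symbols for $A$ denote themselves, and the elements $i\in I$ denote $\tri$-increasing realizations $a_i$ of $p$. The value of $(n+1,o,\bar t)$ realizes the restriction of $o(\bar b)$ to the values of all smaller members of $Z$, where $\bar b$ is the value of $\bar t$.

By the triviality of $p$ and the invariance of the types $o(\bar b)$, this determines the type of the values over $A$. These types are compatible as $Z$ grows. By compactness we can give values to all terms at once. Let $M_I$ be the set of values. The operations $o_\phi$ guarantee the Tarski--Vaught test, so $M_I$ is a model.

The type of a tuple of values depends only on the shape of the terms and on the order of the finitely many indices in them. This gives (i). By Lemma \ref{Lemma_flat} and induction, the set of values of $Z$ is flat over $(a_i\mid i\in Z\cap I)$, which gives (ii).

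For (iii), let $(A',b)$ be the value of $\bar t$, and let $b\tri_{p'}b'$ with $b'\in M_I$. For large $n$, the value $c$ of $(n+1,o_*,\bar t)$ realizes $b^+|A'bb'$. Hence $b\tri_{p'}c\tri_{p'}b'$.
\end{proof}

An element of a set that is flat over $\bar a$ cannot lie in a gap of $\bar a$. So, by (ii), the classes of the $a_i$ are the only $p$-classes that meet $M_I$.

As in \cite{RS}, we use orders that can be recovered from any of their tails.

\begin{Lemma}\label{Lemma_coding}
There is a Borel, isomorphism-preserving map $L\mapsto I_L$ from countably infinite linear orders to discrete linear orders without endpoints, such that for all $L$ and $L'$:
\begin{enumerate}[(a)]
\item if $I_L$ and $I_{L'}$ have isomorphic nonempty initial parts, then $L\cong L'$;
\item no nonempty initial part of $I_L$ is anti-isomorphic to a final part of $I_{L'}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Obtain $U_L$ by replacing each point of $L$ with $\mathbb Q+2+\mathbb Q$. Let $K_L$ be the sum of $\omega^*$ copies of $U_L+3$. Obtain $I_L$ by replacing each point of $K_L$ with $\mathbb Z$.

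An isomorphism as in (a) induces one between nonempty initial parts of $K_L$ and $K_{L'}$. Far enough to the left, it preserves the maximal finite convex sets. Between two consecutive such sets of size $3$, those of size $2$ are ordered like $L$, respectively $L'$. This proves (a). For (b), note that $I_{L'}$ has a final part of type $\omega$, whereas every nonempty initial part of $I_L$ contains a copy of $\mathbb Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_separated}]
Linear orders are Borel complete \cite{FS}. So it suffices to show that $M_I\cong M_J$ implies $L\cong L'$, where $I=I_L$ and $J=I_{L'}$.

Let $f\in\Aut(\Mon)$ map $M_I$ onto $M=M_J$. Put $A'=f(A)$, $p'=f(p)$, and $a'_i=f(a_i)$ for $i\in I$. We keep the notation $(a_j\mid j\in J)$ for the sequence of $M_J$. Property (ii) holds in $M$ both for $p$ and $(a_j)$, and for $p'$ and $(a'_i)$. Let $B=AA'$.

By (ii) for $p'$, the type $q=\tp(a'_i/B)$ is the same for all sufficiently small $i$, and its locus contains a gap. So $q$ is a large extension of $p'$. Fix such an $i$. As $i$ has an immediate successor in $I$, property (iii) shows that $(A',a'_i)$ is not free. Therefore $q\nwor g$ for some large extension $g\in S_1(B)$ of $p$. Put
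\[I_0=\{i\in I\mid a'_i\models q\}\qquad\text{and}\qquad J_0=\{j\in J\mid a_j\models g\}.\]
Then $I_0$ is a nonempty initial part of $I$. From here on, $\tri$ and $\sim$ are the relations given by Fact \ref{Fact_order}, over $B$, on $g(\Mon)\cup q(\Mon)$. By Fact \ref{Fact_large}, they agree on $g(\Mon)$ with those of $p$, and on $q(\Mon)$ with those of $p'$, up to reversal.

We \emph{claim} that for every $i\in I_0$ there is $j\in J_0$ with $a'_i\sim a_j$. Let
\[G^-=\{x\models g\mid x\tri a'_i\}\qquad\text{and}\qquad G^+=\{x\models g\mid a'_i\tri x\}.\]
By Fact \ref{Fact_order}(c), both sets are nonempty unions of $p$-classes, and neither has a class closest to the other. Choose a finite $s\subseteq J$ such that $Ba'_i$ lies in a set that is flat over $(a_j\mid j\in s)$. If the claim fails, then each $a_j$ lies in $G^-$, in $G^+$, or outside $g(\Mon)$. So some gap of $(a_j\mid j\in s)$ meets both $G^-$ and $G^+$. Elements of these two sets have different types over $Ba'_i$, which contradicts flatness. This proves the claim.

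By the same argument, for every $j\in J_0$ there is $i\in I_0$ with $a'_i\sim a_j$. Thus $\sim$ induces a bijection $I_0\to J_0$, which preserves or reverses the order.

By (ii), $\tp(a_j/B)$ depends only on the position of $j$ relative to some finite subset of $J$. Since $J$ is discrete, the convex set $J_0$ is an initial part of $J$ if it has no minimum, and a final part if it has no maximum. Now $I_0$ has no minimum. By Lemma \ref{Lemma_coding}(b) the bijection cannot reverse the order. So $I_0$ is isomorphic to an initial part of $J$, and $L\cong L'$ by Lemma \ref{Lemma_coding}(a).
\end{proof}

\section{Existence of separated types}\label{Section_existence}

We say that $T$ \emph{has a discrete quotient} if there are a definable set $Y\subseteq\Mon$ and a definable convex equivalence relation $E$ on $Y$ such that $Y/E$ contains an infinite sequence $e_0<e_1<\cdots$ of consecutive classes. We first deal with such theories, and then with the remaining ones under condition (R).

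\subsection{Discrete quotients}

The type used below is the one that Tanovi\'c uses for small theories in \cite{Tan}. Here Fact \ref{Fact_pieces} takes the place of smallness.

\begin{Proposition}\label{Prop_discrete}
If $T$ has a discrete quotient, then it has a separated type over a finite set.
\end{Proposition}
\begin{proof}
Let $Y$, $E$ and $e_0$ be definable over a finite set $A$. We may assume that $e_0$ is the first class. Put $C=\bigcup_ne_n$, choose $c_n\in e_n$, and let $\mathfrak r$ be the limit of the types $\tp(c_n/\Mon)$ along a nonprincipal ultrafilter.

Let $B\supseteq A$ be finite and $r=\mathfrak r|B$. Then $r$ is nonalgebraic and its realizations lie above $C$. Moreover $\mathfrak r=r_l$. Indeed, each formula of $r_l$ is implied by some $\theta(x)\wedge x<d$ with $\theta\in r$ and $d\models r$, and this conjunction is in $\mathfrak r$. Since only finitely many classes lie below each $c_n$, we also have:
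\begin{equation}\label{eq_induction}
\parbox{.85\textwidth}{every nonempty definable subset of $Y$ that is bounded above by a realization of $r$ meets a first and a last $E$-class.}
\end{equation}

Let $a\models r$, and suppose that $\mathfrak p\in\{a^+,a^-\}$ is definable. Applying \eqref{eq_induction} to the classes lying below $\mathfrak p$ and to the other classes, we see that $\mathfrak p$ concentrates on one $E$-class. This is impossible: $E$ is proper on $r(\Mon)$, so it refines $\sim_r$, while the $r$-classes are densely ordered. By Lemma \ref{Lemma_dichotomy}, $a^+$ and $a^-$ are limit types.

It remains to prove that $r$ is trivial. It suffices to show, for every finite $B\supseteq A$, that
\begin{equation}\label{eq_triple}
z\tri_ra\tri_ry\quad\text{implies}\quad z\models\mathfrak r|Bay.
\end{equation}
Indeed, if $a_1\tri_r\dots\tri_ra_n$, then \eqref{eq_triple} shows that $(a_1,\dots,a_{n-1})$ is increasing for the type $\mathfrak r|Ba_n$. So, by induction on $n$, the sequence $(a_n,\dots,a_1)$ is Morley in $\mathfrak r$ over $B$.

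Suppose that \eqref{eq_triple} fails. Conjugating over $B$, we may assume that $y$ realizes $\mathfrak r$ over $B\cup\{c_n\mid n\in\omega\}$. Take a formula in $\tp(z/Bay)\smallsetminus\mathfrak r$. Let $P\supseteq r(\Mon)$ be a piece for it, and let $W$ be its component in $P\cap Y$ that contains $z$. If $W$ met $C$, it would belong to $\mathfrak r$. So the first $E$-class that meets $W$ lies above $C$, and it is at most $[z]_E$. Write this class as $j(a,y)$, where $j\colon Y^2\to Y/E$ is $B$-definable and $j(x,v)\leqslant[x]_E$ for all $x,v$. Since $z\models\mathfrak r|Ba$, the class $j(a,y)$ is not definable over $Ba$.

Let $\theta$ be the intersection of $Y$ with the piece containing $r(\Mon)$ for the formula $j(x,v)=[w]_E$, in the variable $v$. Then $\theta\cap C$ is cofinal in $C$. For $x=c_n$, the function $j(x,\cdot)$ has finite range. So it is constant on a final part of $\theta\cap C$, and its value there is $j(x,y)$.

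Call $v\in\theta$ an \emph{$x$-change} if there is a next class after $[v]_E$ that meets $\theta$, and $j(x,\cdot)$ is not constant on the part of $\theta$ in these two classes. This is a $B$-definable relation between $v$ and $x$. Choose $k$ such that each of its pieces is either cofinal in $C$ or disjoint from $\bigcup_{n>k}e_n$.

For $x=c_n$, the $x$-changes in $C$ are bounded in $C$. Let $d$ be the last class in $C$ that contains an $x$-change, if there is one above $e_k$, and let $d=e_k$ otherwise. In the first case, $d$ is the last class met by one of the boundedly many components of the set of $x$-changes in one of the pieces. In both cases, $j(x,y)$ is the value of $j(x,\cdot)$ on the part of $\theta$ in the first class after $d$ that meets $\theta$.

Hence there are finitely many $B$-definable partial functions $g_1,\dots,g_m$ such that $j(c_n,y)$ is among $g_1(c_n),\dots,g_m(c_n)$ for every $n$. As $a\models\mathfrak r|By$, we get $j(a,y)=g_i(a)$ for some $i$. This is a contradiction.
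\end{proof}

\begin{Lemma}\label{Lemma_dense}
Suppose that $T$ has no discrete quotient.
\begin{enumerate}[(a)]
\item The order $p(\Mon)/E$ is dense for every nonalgebraic $1$-type $p$ and every proper $E\in\mathcal E_p$.
\item Let $E$ be a $B$-definable convex equivalence relation with infinitely many classes on a $B$-definable set $Y\subseteq\Mon$. Then $Y'/E$ is dense without endpoints for some nonempty $B$-definable $Y'\subseteq Y$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Otherwise, by conjugacy, every class has an immediate successor. By compactness, $E$ extends to a convex equivalence relation on $\theta(\Mon)$, for some $\theta\in p$, in which two given consecutive classes remain consecutive. By conjugacy all consecutive classes do, so $T$ has a discrete quotient.

(b) By saturation, the runs of consecutive classes have bounded length. The first classes of the maximal runs form an infinite dense order. Remove its endpoints.
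\end{proof}

\subsection{Condition (R)}

The following condition is introduced in \cite{MTII}. We state it in the form given by \cite[Lemma 2.17]{MTII}.
\begin{enumerate}
\item[(R)] For every $q\in S_1(B)$, each member of $\mathcal E_q$ is the restriction of a member of $\mathcal E_{q|\emptyset}$.
\end{enumerate}

\begin{Fact}[{\cite[Proposition 4.1, Lemma 4.3, Remark 4.4]{MTII}}]\label{Fact_R}
Quasi-o-minimal theories satisfy (R). So does every weakly quasi-o-minimal theory that is rosy or of finite convexity rank and satisfies the conclusion of Lemma \ref{Lemma_dense}(a).
\end{Fact}

The cited remark is stated for theories with few countable models. It uses that assumption only to obtain the density in Lemma \ref{Lemma_dense}(a).

In the next two statements we assume that \emph{$T$ satisfies (R), has no discrete quotient, and is not binary}.

\begin{Lemma}\label{Lemma_box}
There are definable sets $X,Y\subseteq\Mon$, definable convex equivalence relations $E_X$ and $E_Y$ on them with infinitely many classes, and a definable family $(H(x,y)\mid x\in X,\ y\in Y)$ of initial parts of $\Mon$, with the following property. The map $H$ induces a function on $X/E_X\times Y/E_Y$ that is strictly monotone in each variable, in a direction that does not depend on the other variable.
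\end{Lemma}
\begin{proof}
There are a finite set $B$ and elements $a,b,c,c'$ such that $c$ and $c'$ have the same type over $Ba$ and over $Bb$, but not over $Bab$. Otherwise, by induction, every $1$-type over a finite set would be determined by its restrictions to single elements, and $T$ would be binary. By Fact \ref{Fact_pieces}, some $Bab$-definable initial part $H(a,b)$ of $\Mon$ separates $c$ from $c'$. It is definable neither over $Ba$ nor over $Bb$. We may assume that $H(x,y)$ is an initial part for all $x,y$.

Let $\pi_1=\tp(a)$ and $\pi_2=\tp(b)$. The map $H(a,\cdot)$ is non-constant on the locus of $\tp(b/Ba)$. By Fact \ref{Fact_basic}(d) and (R), there are $E_2\subsetneq E_2'$ in $\mathcal E_{\pi_2}$ such that, on this locus, the map has kernel $E_2$ and is monotone on each $E_2'$-class. Here $E_2'$ is strictly coarser than $E_2$ on the locus. Choose $E_1\subsetneq E_1'$ in $\mathcal E_{\pi_1}$ in the same way for $H(\cdot,b)$ and $\tp(a/Bb)$.

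Take realizations $b_0<b<b_1$ of $\tp(b/Ba)$ in $[b]_{E_2'}\smallsetminus[b]_{E_2}$. For $i=0,1$ we have $ab_i\equiv_Bab$. So the locus of $\tp(a/Bb_i)$ contains elements of $[a]_{E_1'}$ on both sides of $[a]_{E_1}$. By convexity, there are $a_0<a<a_1$ in $[a]_{E_1'}\smallsetminus[a]_{E_1}$ that belong to both loci. Put
\[X_0=[a_0,a_1]\cap\pi_1(\Mon)\qquad\text{and}\qquad Y_0=[b_0,b_1]\cap\pi_2(\Mon).\]
Apply the convexity of loci first over $Bb_i$, and then over $Bx$ for $x\in X_0$. It shows that every pair in $X_0\times Y_0$ realizes $\tp(ab/B)$.

Hence, on $X_0\times Y_0$, the map $H$ is monotone in each variable in a fixed direction, with kernels $E_1$ and $E_2$. These are universal statements. By compactness they hold on definable sets $X\supseteq X_0$ and $Y\supseteq Y_0$, for suitable definable extensions of $E_1$ and $E_2$. There are infinitely many classes by Lemma \ref{Lemma_dense}(a).
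\end{proof}

We use $H$ to define a ``doubling'' map near a point of $Y$, in the spirit of the local group constructions of \cite{PS}. No group will be needed.

\begin{Proposition}\label{Prop_R}
$T$ has a separated type over a finite set.
\end{Proposition}
\begin{proof}
Let the objects of Lemma \ref{Lemma_box} be defined over a finite set $B$. We treat the case where $H$ increases in both variables. In the other cases, reverse the order of $X$ or of $Y$ in what follows. In either set, write $u\prec v$ if the class of $u$ is below that of $v$. By Lemma \ref{Lemma_dense}(b), we may assume that $Y/E_Y$ is dense without endpoints.

\smallskip
\emph{Step 1: a definable type.} Call a nonempty $Z\subseteq Y$ \emph{thick} if the class of each element of $Z$ lies in an open interval of $Y/E_Y$ in which $Z/E_Y$ is dense. The set $Y$ is thick. If a thick $B$-definable set is split into two $B$-definable parts, then one part is dense in some interval, and so it has a thick $B$-definable subset. Going through all formulae over $B$, we obtain $q\in S_1(B)$ in which every formula contains a thick set belonging to $q$.

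Let $b\models q$. By compactness, the realizations of $q$ are coinitial in $\{y\in Y\mid b\prec y\}$. In particular, $q(\Mon)/E_Y$ is dense. Let $\mathfrak g$ be the left globalization of the leftmost extension of $q(y)\cup\{b\prec y\}$ over $Bb$. By Lemma \ref{Lemma_dichotomy}(a), $\mathfrak g$ is definable over $Bb$. It consists of the formulae that hold on an initial part of $\{y\models q\mid b\prec y\}$.

Choose $p\in S_1(B)$ with $p(\Mon)\subseteq X$ on which $E_X$ is proper. Then $p(\Mon)/E_X$ is dense. Choose $a\models p$ so that $b\models q_r|Ba$. By Fact \ref{Fact_order}, the locus of $\tp(a/Bb)$ is an initial or final part of $p(\Mon)$. So both this locus and that of $\tp(b/Ba)$ meet infinitely many classes.

\smallskip
\emph{Step 2: continuity.} We prove the following two statements.
\begin{enumerate}
\item[(C1)] For every $y\models q$ with $b\prec y$, there is $x\models p$ with $a\prec x$ and $H(x,b)\subsetneq H(a,y)$.
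\item[(C2)] For every $x\models p$ with $a\prec x$, there is $y\models q$ with $b\prec y$ and $H(a,y)\subsetneq H(x,b)$.
\end{enumerate}
The proofs are symmetric, so we consider (C1). Suppose that it fails for $y$. By compactness there is $\theta\in p$, with $\theta(\Mon)\subseteq X$, such that $H(a,y)\subseteq H(x,b)$ whenever $x\in\theta(\Mon)$ and $a\prec x$.

Let $a_0\prec a_1\prec\cdots$ realize $\tp(a/Bb)$. By conjugacy, each $a_n$ has the same property, with some $y_n$ in place of $y$. The property persists when $y_n$ is decreased. So, by saturation, a single $y^*\models q$ with $b\prec y^*$ works for all $n$. Thus every $a_n$ belongs to the definable set
\[X'=\{x\in\theta(\Mon)\mid H(x,y^*)\subseteq H(x',b)\text{ for all }x'\in\theta(\Mon)\text{ with }x\prec x'\}.\]
For $u,v\in Y$, put $W(u,v)=\bigcup_{x\in X'}\big(H(x,v)\smallsetminus H(x,u)\big)$. Let $m$ be the number of pieces for the formula that defines these sets, and choose $b=u_0\prec\dots\prec u_{m+1}=y^*$ in $Y$.

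By the definition of $X'$, the $m+1$ sets $W(u_k,u_{k+1})$ are pairwise disjoint. Each of them meets each of the convex sets $Z_n=H(a_n,y^*)\smallsetminus H(a_n,b)$, and $Z_0<Z_1<\cdots$. For every $n$, two of them meet $Z_n$ inside the same piece. The same two sets and the same piece occur for infinitely many $n$. So one of the sets has infinitely many components in that piece, contrary to Fact \ref{Fact_pieces}.

Both (C1) and (C2) depend only on $\tp(ab/B)$. Hence they remain true when $b$ is replaced by any larger realization of $q$.

\smallskip
\emph{Step 3: doubling.} For $t\in X$ and $y\in Y$, define initial parts of $Y$ by
\[F_t(y)=\{v\in Y\mid H(a,v)\subseteq H(t,y)\}\quad\text{and}\quad G(y)=\bigcup\{F_t(y)\mid t\in X,\ y\notin F_t(b)\}.\]
The set $F_t(y)$ increases with $t$ and with $y$, and $G$ is definable over $Bab$. We \emph{claim}:
\begin{enumerate}
\item[(G1)] if $y\models q$ and $b\prec y$, then $G(y)$ contains some $v\models q$ with $y\prec v$;
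\item[(G2)] if $y_1\models q$ and $b\prec y_1$, then the formula $y_1\notin G(y)$ belongs to $\mathfrak g(y)$.
\end{enumerate}
For (G1), use (C1) to find $t\models p$ with $a\prec t$ and $y\notin F_t(b)$. By (C2) at $y$, the set $F_t(y)$ contains a suitable $v$.

For (G2), choose $y'\models q$ with $b\prec y'\prec y_1$. By (C1) at $y'$, there is $t\models p$ with $a\prec t$ and $y_1\notin F_t(y')$. By (C2), $F_t(b)$ contains some $v\models q$ with $b\prec v$. Let $y\in Y$ satisfy $y\leqslant\min(y',v)$. Then $y\in F_t(b)$. So $y\notin F_{t'}(b)$ implies $t'<t$, and hence $F_{t'}(y)\subseteq F_t(y')$. Therefore $y_1\notin G(y)$, which proves the claim.

\smallskip
\emph{Step 4: non-simplicity.} Let $B'\supseteq Bab$ be finite and put $\gamma=\mathfrak g|B'$. By Lemma \ref{Lemma_nonsimple}(b), it suffices to show that $\gamma$ is not simple.

Take $y\tri_\gamma y_1$, and take $v$ as in (G1). By (G2), $y_1\notin G(y)$. So $y<v<y_1$, and $v\models\gamma$ by convexity. The pairs $(y,v)$ and $(y,y_1)$ have different types over $B'$, so $y\sim_\gamma v$.

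Suppose that $\gamma$ is simple, and let $\pi=q|\emptyset$. By (R), there are $E,E_0\in\mathcal E_\pi$ such that $E$ restricts to $\sim_\gamma$ on $\gamma(\Mon)$ and $E_0$ restricts to $E_Y$ on $q(\Mon)$. The pair $(y,v)$ lies in $E\smallsetminus E_0$, so $E_0\subsetneq E$. Therefore $[b]_E$ extends to the right of $[b]_{E_0}$, and the formula $E(y,b)$ belongs to $\mathfrak g(y)$. But then all realizations of $\gamma$ are $E$-equivalent, which contradicts $y\tri_\gamma y_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_nonbinary}]
If $T$ has a discrete quotient, apply Proposition \ref{Prop_discrete}. If not, then $T$ satisfies (R) by Lemma \ref{Lemma_dense} and Fact \ref{Fact_R}, and Proposition \ref{Prop_R} applies. In both cases there is a separated type over a finite set. Now use Remark \ref{Remark_gap} and Theorem \ref{Thm_separated}.
\end{proof}

\section{Binary theories}\label{Section_binary}

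In the next three propositions $T$ is binary. The relations $\tri$ and $\sim$ are those of Fact \ref{Fact_order} over $\emptyset$, with the reversals fixed once for each class $\nu$. We repeatedly combine binarity with the following observation.
\begin{enumerate}
\item[$(\dagger)$] Let $c\in\nu(\Mon)$, and suppose that $d\notin\nu(\Mon)$, $d\tri c$, or $c\tri d$. Then $\tp(cd)$ is determined by $\tp(c)$, $\tp(d)$, and which of the three cases holds.
\end{enumerate}

The first proposition replaces the ordered sums of \cite{Rubin} and \cite{Rast} by sums along $\tri$.

\begin{Proposition}\label{Prop_sums}
Let $\bar c=(c_0,\dots,c_n)$ be a tuple of pairwise $\sim$-equivalent elements, let $p=\tp(c_0)$, and let $u\tri c_0\tri u'$ with $u,u'\models p$. If $\tp(\bar c/uu')$ is not isolated, then $T$ is Borel complete.
\end{Proposition}
\begin{proof}
Let $r=\tp(\bar c)$, let $\nu$ be the class of $p$, and extend $u$ to a realization $\bar u$ of $r$ with first entry $u$. By $(\dagger)$, the types $\tp(\bar c/uu')$ and $\tp(\bar c/\bar uu')$ have the same locus. It consists of the realizations of $r$ whose first entry $x$ satisfies $u\tri x\tri u'$. By the omitting types theorem, some countable model $N$ contains $\bar uu'$ and omits this type. Put
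\[N^\perp=N\smallsetminus\nu(\Mon)\qquad\text{and}\qquad\Pi=\{x\in N\cap\nu(\Mon)\mid u\trieq x\tri u'\}.\]

Let $I$ be a countable discrete order without endpoints, and write $i+1$ for the successor of $i$. Choose a $\tri$-increasing sequence $(a_i\mid i\in I)$ in $p(\Mon)$. By $(\dagger)$ there are $\sigma_i\in\Aut(\Mon/N^\perp)$ with $\sigma_i(u,u')=(a_i,a_{i+1})$. Put $N_i=\sigma_i(N)$, $\Pi_i=\sigma_i(\Pi)$, and
\[M_I=N^\perp\cup\bigcup_{i\in I}\Pi_i.\]
For $i<j$ we have $\Pi_i\tri\Pi_j$. By $(\dagger)$, the type of $M_I$ depends only on $I$, in a Borel and isomorphism-preserving way. The $\sim$-classes that contain a realization of $r$ in $M_I$ are exactly those of the $a_i$. So $I$ can be recovered from $M_I$.

Discrete orders without endpoints are Borel complete, as one sees by replacing the points of an order with copies of $\mathbb Z$. It therefore remains to verify the Tarski--Vaught test for $M_I$. Let $\phi(x)$ be a formula over $M_I$ with a solution $c\in\Mon$.

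\smallskip
Case I. \ $c\sim b$ for some $b\in\Pi_i$.

By $(\dagger)$, $\tp(c/\Pi_i)\vdash\tp(c/M_I)$. So $\phi$ is implied by some $\psi\in\tp(c/\Pi_i)$. We may assume that $\psi$ implies a formula over $b$ that forks over $\emptyset$. Then every solution of $\psi$ in $N_i$ is equivalent to $b$, and so lies in $\Pi_i$.

\smallskip
Case II. \ $c\in\nu(\Mon)$, and Case I does not apply to $c$.

By Fact \ref{Fact_order}(c) and $(\dagger)$, we can move $c$ over the parameters of $\phi$ so that $a_i\tri c\tri a_{i+1}$ for some $i$. Indeed, if some parameter lies $\tri$-below $c$, take $i$ such that a greatest one belongs to $\Pi_i$. If none does, take $i$ sufficiently small. Then $\tp(c/\Pi_ia_{i+1})\vdash\tp(c/M_I)$, so $\phi$ is implied by some $\psi\in\tp(c/\Pi_ia_{i+1})$.

All $\tri$-increasing quadruples $(v,v',w,w')$ in $p(\Mon)$ have the same type. By compactness there is $\chi(x,a_i,a_{i+1})\in\tp(c/a_ia_{i+1})$ such that $\chi(x,v,v')\wedge\chi(x,w,w')$ is inconsistent for all such quadruples. Every solution $d$ of $\chi(x,a_i,a_{i+1})$ lies in $\nu(\Mon)$ and satisfies $a_i\trieq d\trieq a_{i+1}$. Otherwise, by $(\dagger)$, $d$ would also satisfy $\chi(x,w,w')$ for a pair $w\tri w'$ far to the right or far to the left.

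Now take a solution of $\psi(x)\wedge\chi(x,a_i,a_{i+1})$ in $N_i$. Either it lies in $\Pi_i$, or it is equivalent to $a_{i+1}$ and Case I applies to it.

\smallskip
Case III. \ $c\notin\nu(\Mon)$.

Here $\tp(c/N^\perp)\vdash\tp(c/M_I)$, so $\phi$ has a solution in $N$. Either that solution lies in $N^\perp$, or one of the previous cases applies to it.
\end{proof}

\begin{Proposition}\label{Prop_binary_BC}
If (FI) fails, then $T$ is Borel complete.
\end{Proposition}
\begin{proof}
Suppose that $T$ is not Borel complete. Let $D$ be finite, let $q=\tp(c/D)$ fork over $\emptyset$, and put $p=\tp(c)$. We show that $q(\Mon)$ is definable.

First assume that $c$ is equivalent to some element of $D$, and let $\bar d$ list all such elements. Take $u\tri c\tri u'$ with $u,u'\models p$. By Proposition \ref{Prop_sums}, $\tp(c\bar d/uu')$ is isolated, and hence so is $\tp(c/\bar duu')$. By $(\dagger)$, the latter type has the same locus as $q$.

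Now assume that $c$ is equivalent to no element of $D$. Since $q$ forks, $(\dagger)$ gives $d,d'\in D$ such that $q(\Mon)=\{x\models p\mid d\tri x\tri d'\}$. For $u\tri u'$ in $p(\Mon)$, the set $\Gamma(u,u')=\{x\models p\mid u\tri x\tri u'\}$ is definable by Proposition \ref{Prop_sums}. Choose $u,u'\models p$ with $u\tri d$ and $d'\tri u'$.

The set $\{x\in\Gamma(u,u')\mid d\tri x\}$ is definable. Indeed, if $d\sim v$ for some $v\models p$, then it equals $\Gamma(v,u')$. If not, then $p$ has just two extensions over $d$, so $d\tri x$ is relatively definable in $p(\Mon)$. The same argument applies to $d'$. The intersection of the two sets is $q(\Mon)$.
\end{proof}

For a model $M$ and $a\in M$, let $\lambda_M(a)$ be the set of those $\varepsilon\in\{l,r\}$ for which $M$ omits $\tp(a)_\varepsilon|a$. If $a$ is algebraic, put $\lambda_M(a)=\emptyset$. Define
\[\mathrm{Inv}(M)=\{(\tp(a),\lambda_M(a))\mid a\in M\}.\]
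For small theories, invariants of a similar kind are given in \cite[Theorem 2]{MT}.

\begin{Proposition}\label{Prop_invariants}
Assume (FI). Two countable models $M$ and $N$ are isomorphic if and only if $\mathrm{Inv}(M)=\mathrm{Inv}(N)$.
\end{Proposition}
\begin{proof}
If $a\tri b$ in a model and $p\in\nu$, where $\nu$ is the class of $\tp(a)$, then $p(x)$ together with $a\tri x\tri b$ is a complete type over $ab$ that forks. By (FI) it is realized in the model. Consequently, given $\tp(a)$, the set $\lambda_M(a)$ records exactly whether $a$ is \emph{first}, that is, $\tri$-minimal in $M$, and whether it is \emph{last}.

Assume that $\mathrm{Inv}(M)=\mathrm{Inv}(N)$. We show that the finite elementary maps that preserve $\lambda$ form a back-and-forth system. Let $f$ be such a map with domain $D\subseteq M$, and let $c\in M$. We may assume that $p=\tp(c)$ is nonalgebraic. Let $\nu$ be its class.

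Suppose that $\tp(c/D)$ forks over $\emptyset$. Then it is isolated, so its image under $f$ is realized by some $c'\in N$. Either $c\sim d$ for some $d\in D$, or $d\tri c\tri d'$ for some $d,d'\in D$. In both cases, $c'$ is first or last exactly when $c$ is.

Suppose that $\tp(c/D)$ does not fork. If $D$ misses $\nu(\Mon)$, take any $c'\models p$ in $N$ with $\lambda_N(c')=\lambda_M(c)$. Otherwise, by symmetry, we may assume that $d\tri c$, where $d$ is $\tri$-greatest in $D\cap\nu(\Mon)$. Then $d$ is not last, so neither is $f(d)$.

If $c$ is last, take $c'\models p$ in $N$ with $\lambda_N(c')=\lambda_M(c)$. It is last, so $f(d)\tri c'$. If $c$ is not last, choose $e\in N$ with $f(d)\tri e$, and then $c'\models p$ in $N$ with $f(d)\tri c'\tri e$. Like $c$, it is neither first nor last. In each case, $(\dagger)$ shows that $f\cup\{(c,c')\}$ is elementary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_main}]
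If $T$ is not binary, then Theorem \ref{Thm_nonbinary} puts us in case (1). So let $T$ be binary. Part (1) is Proposition \ref{Prop_binary_BC}.

Assume (FI). A realization $b$ of $p=\tp(a)$ realizes $p_r|a$ if and only if every $a$-definable initial part of $\Mon$ that contains $b$ contains $\theta(\Mon)$ for some $\theta\in p$. This is a Borel condition on $\tp(ab)$, and the same goes for $p_l$. So $\mathrm{Inv}(M)$ is a countable subset of a fixed Polish space, enumerated by a Borel function of $M$. By Proposition \ref{Prop_invariants}, $\cong_T$ reduces to $=^+$. If $T$ is small, then $\mathrm{Inv}(M)$ is a subset of a fixed countable set, so $\cong_T$ is smooth.

Finally, by (FI), each type in $S_1(\emptyset)$ has at most two nonisolated extensions over a given finite set. So if $T$ is not small, then $S_1(\emptyset)$ is uncountable. By Marker's theorem \cite{Marker}, $=^+$ reduces to $\cong_T$ whenever this is the case.
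\end{proof}

Laskowski asked whether naming a constant can affect Borel completeness; see \cite[Question 3]{Tan}. In our setting it cannot.

\begin{Corollary}
Let $T$ be as in Theorem \ref{Thm_main}, and let $A\subseteq\Mon$ be finite. Then $T$ is Borel complete if and only if its expansion $T(A)$ by constants for $A$ is Borel complete.
\end{Corollary}
\begin{proof}
The theory $T(A)$ also satisfies the hypothesis of Theorem \ref{Thm_main}, so it suffices to compare (FI) in the two theories. A type that forks over $A$ forks over $\emptyset$. Hence (FI) passes from $T$ to $T(A)$.

Conversely, assume (FI) for $T(A)$, and let $q(x,\bar b)$ fork over $\emptyset$. Put $\pi=q|\emptyset$. Some formula of $q$ defines a set bounded on both sides by realizations of $\pi$. So there is an $A$-indiscernible sequence $(\bar b_i\mid i\in\omega)$ of conjugates of $\bar b$ with $q(\Mon,\bar b_0)<q(\Mon,\bar b_1)<\cdots$. By indiscernibility and Fact \ref{Fact_pieces}, all these loci lie in the locus of one type over $A$. Thus every extension of $q(x,\bar b_1)$ over $A\bar b_1$ forks over $A$, and so is isolated. By compactness there are finitely many such extensions. Hence $q(\Mon,\bar b_1)$ is definable and $q$ is isolated.
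\end{proof}

\section{Concluding remarks}\label{Section_end}

In case (3) of Theorem \ref{Thm_main} the theory is binary. So \cite[Theorem 1]{MT} tells whether the number of its countable models is finite, $\aleph_0$ or $2^{\aleph_0}$. The value $\aleph_0$, which is impossible for o-minimal theories and for colored orders, does occur; see \cite[Section 9]{MT}.

Theorem \ref{Thm_main}(1) needs some hypothesis beyond weak quasi-o-minimality. In \cite[Section 7]{MTI} there are weakly o-minimal theories that fail (FI) and have only three countable models. These examples do not contradict the trichotomy itself.

\begin{Question}
Is there a weakly o-minimal theory $T$ that is not Borel complete, although $\cong_T$ does not reduce to $=^+$?
\end{Question}

By \cite[Theorem 1]{MTII}, a weakly quasi-o-minimal theory without simple semiintervals has $2^{\aleph_0}$ countable models. Theorem \ref{Thm_separated} does not assume (R), so a positive answer to the next question would strengthen that conclusion to Borel completeness.

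\begin{Question}
Does every weakly quasi-o-minimal theory without simple semiintervals have a separated type over a finite set?
\end{Question}

\end{document}
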